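\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B_{Q,\Delta}}

\title{On the Edge of Universality in Symmetric Automata Networks:\\ a Short Proof with Two Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automata network consists of finitely many nodes, each of which recomputes its state from those of its neighbors whenever an update scheme tells it to. R\'ios-Wilson and Theyssier classified four families of symmetric networks under four update modes: each combination has bounded periods, or has super-polynomial periods without being universal, or is strongly universal. We give a short, self-contained proof of the whole classification. Its only gadget is a path on three nodes that alternately evaluates a NOR gate and erases itself. The bounds on periods come from following a state along an edge and back. The proof also lowers the number of blocks needed for strong universality from three to two, which is optimal.
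\end{abstract}

\section{Introduction}

Automata networks go back to McCulloch and Pitts \cite{MP43}, and are studied both as dynamical systems and as models of computation. When their interactions are symmetric, much depends on the order of updates. Symmetric threshold networks updated in parallel have periods at most $2$ \cite{GO80}. Under block sequential updates, majority networks already have super-polynomial periods \cite{GM14} and a PSPACE-complete prediction problem \cite{GMST16}.

R\'ios-Wilson and Theyssier \cite{RT21} determined how much asynchronism several symmetric families need in order to simulate all automata networks. Their work was later developed into the series \cite{RT24}; our comparisons refer to the text of \cite{RT21}. They reduce an arbitrary network to monotone gates of fan-in and fan-out $2$, and assemble gadgets for these gates through a general theory of glueing of pseudo-orbits. Each gadget has $27$ central nodes, is clocked by attached $4$-cycles, and runs for $36$ steps. The purpose of the present paper is to reach the same classification directly.

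\paragraph{Detailed framework}
We keep the definitions of \cite{RT21}, recalled in Sections~\ref{sec:networks} to~\ref{sec:simulation}. For a family of networks under an update mode, we write:
\begin{itemize}
\item BPA (bounded period attractors) if, for each value of the parameter of the mode, the periods of all periodic orbits are bounded by a constant;
\item SPA (super-polynomial attractors) if, for some fixed value of the parameter, the periods are not bounded by any polynomial in the number of nodes;
\item SU if, for some fixed value of the parameter, the family is strongly universal.
\end{itemize}

\paragraph{Our contributions}
We prove the following statement. The table is the main result of \cite{RT21}, where it is obtained with three blocks and with local periods up to $18$.

\begin{theorem}\label{thm:main}
Symmetric networks behave as follows.
\begin{center}\upshape
\begin{tabular}{l|c|c|c|c}
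 & parallel & block sequential & local clocks & periodic\\ \hline
all positive conjunctive & BPA & BPA & BPA & SPA\\
locally positive conjunctive & BPA & BPA & SU & SU\\
signed conjunctive & BPA & SU & SU & SU\\
min-max & BPA & SU & SU & SU
\end{tabular}
\end{center}
The SPA entry holds with period $3$. The SU entries hold with clock length or period $12$ in the second row, and with number of blocks, clock length or period $2$ in the last two rows. They use constant time, linear space and graphs of bounded degree. No BPA or SPA entry is universal.
\end{theorem}

The proof rests on four observations.
\begin{itemize}
\item A NOR node with a pendant path of two nodes erases itself at every second update. In a layered circuit whose odd and even layers are updated in turn, the successors of a gate are then erased whenever the gate is evaluated, so there is no feedback (Lemma~\ref{lem:ring}). This takes the place of the clock cycles, the AND and OR gadgets, and glueing.
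\item The argument allows any fan-in and fan-out, so transition tables can be wired in as they are (Lemma~\ref{lem:tables}). No normal form for circuits is needed. The graph is bipartite, which gives the min-max case at once.
\item Sending two constant words around the circuit along with the data puts each node in state $1$ at a known time. This gives the locally positive case (Theorem~\ref{thm:lp-su}).
\item One inequality along a positive edge (Lemma~\ref{lem:echo}) gives all the bounds on periods under asynchronous updates.
\end{itemize}

Several ideas are borrowed. Directing information through symmetric couplings by activating stages in turn is an old hardware technique, used in the parametron \cite{Goto59} and, with four phases, in quantum-dot automata \cite{LT97}. In automata networks, a circuit closed into a loop whose layers are periodically reset by a separate clock appears in \cite{GMST16}, and clocks play the same role in the NOR gadgets of \cite{RT21}. From \cite{RT21} we also take the rarely updated positive leaves of Theorem~\ref{thm:lp-su}, the three-phase schedule and prime cycles of Theorem~\ref{thm:pos-spa}, and the argument about clocks in Proposition~\ref{prop:xor}. Writing a table as two levels of NOR gates is standard. The only result we use without proof is the prime number theorem.

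\paragraph{Organization of the paper}
Sections~\ref{sec:networks}, \ref{sec:schemes} and~\ref{sec:simulation} define networks, update schemes and simulations. Section~\ref{sec:tools} proves the three lemmas. Section~\ref{sec:cases} applies them to each row of the table, and Section~\ref{sec:perspectives} lists two questions.

\section{Automata networks and families}\label{sec:networks}

An \emph{automata network} is a map $F:Q^V\to Q^V$, where the alphabet $Q$ and the set of nodes $V$ are finite. For $\Delta\ge1$, the family $\B$ consists of the networks given by a digraph on $V$ of degree at most $\Delta$ and, for each node $v$, a table expressing $F(x)_v$ in terms of the states of the in-neighbors of $v$. We write $\overline a=1-a$ for a bit $a$, and likewise for binary words. The constant words are $\zero$ and $\one$.

\begin{definition}
Take an undirected graph on a set $W$, each edge being positive or negative. Its \emph{signed conjunctive network} $H:\{0,1\}^W\to\{0,1\}^W$ is
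\[
H(y)_v=\bigwedge_{uv\text{ positive}}y_u\ \wedge\bigwedge_{uv\text{ negative}}\overline{y_u}.
\]
It is \emph{locally positive} if every node lies on a positive edge, and \emph{all positive} if every edge is positive.

A \emph{min-max network} is given by an undirected graph and a totally ordered alphabet with at least two letters. Each node is labeled $\min$ or $\max$ and applies this operation to the states of its neighbors.
\end{definition}

An empty conjunction or minimum is the largest letter, and an empty maximum is the smallest. These symmetric networks are represented by their labeled graphs.

\section{Update schemes}\label{sec:schemes}

\begin{definition}
An \emph{update scheme} for a network $H$ on $W$ is a map $\mu:\N\to2^W$. An \emph{orbit} is a sequence $(y^t)_{t\ge0}$ with $y^{t+1}_v=H(y^t)_v$ for $v\in\mu(t)$ and $y^{t+1}_v=y^t_v$ otherwise. The scheme is
\begin{itemize}
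\item \emph{periodic} with period $p$ if $\mu(t+p)=\mu(t)$ for all $t$;
\item a \emph{local clocks} scheme with clock length $c$ if each node $v$ has a local period $\tau_v\le c$ and a shift $\delta_v$ such that $v\in\mu(t)$ exactly when $t\equiv\delta_v\pmod{\tau_v}$;
\item \emph{block sequential} with $b$ blocks, possibly empty, if moreover $\tau_v=b$ for all $v$;
\item \emph{parallel} if moreover $b=1$.
\end{itemize}
\end{definition}

Thus \emph{step} $t$ leads from \emph{time} $t$ to time $t+1$.

As in \cite{RT21}, a family under an update mode with a fixed parameter $b$, $c$ or $p$ is regarded as a family of ordinary networks, called \emph{extensions}. The state of each node is enlarged by a \emph{clock}, which records when the node is to be updated and counts time modulo $b$, $\tau_v$ or $p$. Each clock evolves independently of everything else. Along a periodic orbit of an extension, the clocks implement a scheme of the given mode. All our upper bounds on periods are multiples of the periods of the clocks, so they hold whether or not clocks are counted as part of the state.

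\section{Simulation and universality}\label{sec:simulation}

\begin{definition}
Let $F:Q^V\to Q^V$ and $G:A^W\to A^W$. A \emph{block embedding} is a map $\phi:Q^V\to A^W$ for which $W$ has a partition $(D_v)_{v\in V}$ such that the pattern $\phi(x)|_{D_v}$ is an injective function of $x_v$ alone. The network $G$ \emph{simulates} $F$ in time $T\ge1$ if $G^T\circ\phi=\phi\circ F$ for some block embedding $\phi$.

A family is \emph{strongly universal} if, for all $Q$ and $\Delta$, there are functions $S,T$ of at most linear growth and a logarithmic space algorithm with the following property. Given $F\in\B$ with $n$ nodes, it outputs a member of the family with $S(n)$ nodes that simulates $F$ in time $T(n)$, together with $T(n)$ and the embedding.
\end{definition}

\begin{remark}\label{rem:modes}
To simulate $F$ by an extension of $H$, it suffices to give one scheme, a multiple $T$ of the periods of its clocks, and a block embedding $\phi$ such that the orbit of $\phi(x)$ is at $\phi(F(x))$ at time $T$. One then appends the initial clocks to the patterns. All our simulations have this form, so the scheme never depends on $x$.

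Such a simulation passes to the more general modes, since a local clocks scheme is periodic with period $\lcm_v\tau_v$. It also passes to larger values of the parameter: this is immediate for $c$, and for $b$ or $p$ one appends steps without updates to each period.
\end{remark}

A weaker notion, \emph{universality}, allows polynomial overhead \cite{RT21}. All we need from its definition is that a universal family simulates each individual network.

\begin{remark}\label{rem:periods}
Suppose that $G$ simulates $F$ and that $x$ has period $\ell$ under $F$. Then $\phi(x)$ is periodic under $G$, and its period $P$ is a multiple of $\ell$, because $\phi(F^P(x))=G^{TP}(\phi(x))=\phi(x)$. In particular, a family with bounded periods is not universal.
\end{remark}

\section{Echoes and rings}\label{sec:tools}

\subsection{The echo along a positive edge}

Say that a node \emph{alternates} in an orbit if it changes state at each of its updates.

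\begin{lemma}\label{lem:echo}
Consider a periodic orbit of a signed conjunctive network under local clocks, and a positive edge $uv$ with $\tau_u\le\tau_v$. Then $v$ is constant or alternates. If $u$ and $v$ do not have the same update steps, then $v$ is constant.
\end{lemma}

\begin{proof}
Let $t_0<t_1<\cdots$ be the update steps of $v$, and let $a_k$ be its state at the times $t$ with $t_k<t\le t_{k+1}$. For $k\ge2$, let $s$ be the last update step of $u$ strictly before $t_k$. Since the edge is positive,
\[
a_k\le y^{t_k}_u=y^{s+1}_u\le y^s_v .
\]
If $u$ and $v$ have the same update steps, then $s=t_{k-1}$, so $a_k\le a_{k-2}$. Otherwise, either $\tau_u<\tau_v$, or the periods are equal and the shifts differ. In both cases $t_{k-1}<s<t_k$, so $a_k\le a_{k-1}$. As the sequence $(a_k)$ is periodic, these inequalities are equalities.
\end{proof}

\subsection{Rings of self-erasing gates}

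\begin{definition}
Let $m$ be a positive multiple of $4$. Take a digraph whose vertices, called \emph{gates}, are divided into layers $L_i$, $i\in\Z/m\Z$, with every arc going from a layer to the next one. Its \emph{ring} is the following signed conjunctive network with two blocks.
\begin{itemize}
\item Turn each arc into an edge. For each gate $g$, add two nodes $g',g''$ and the edges $gg'$ and $g'g''$. The triple $(g,g',g'')$ is the \emph{cell} of $g$.
\item Make all edges negative. An updated node thus becomes $1$ exactly when all its neighbors are $0$.
\item At step $t$, update the cells of the layers $L_i$ with $i\equiv t+1\pmod 2$.
\end{itemize}
A cell is \emph{empty} in state $(0,0,0)$. In state $(a,1,1)$ it is \emph{full} and \emph{holds} the bit $a$. A configuration is \emph{in phase $t$} if the cells of $L_i$ are full for $i\equiv t-1,t\pmod 4$, and all other cells are empty.
\end{definition}

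\begin{lemma}\label{lem:ring}
Step $t$ takes a configuration in phase $t$ to a configuration in phase $t+1$. For $i\equiv t\pmod4$, the cells of $L_i$ keep their bits, and each cell of $L_{i+1}$ receives the NOR of the bits held by its in-neighbors in $L_i$.
\end{lemma}

\begin{proof}
We check the two updated columns of the following table.
\begin{center}
\begin{tabular}{l|cccc}
layer modulo $4$ & $t-1$ & $t$ & $t+1$ & $t+2$\\ \hline
at time $t$ & full & full & empty & empty\\
updated at step $t$ & yes & no & yes & no\\
at time $t+1$ & empty & full & full & empty
\end{tabular}
\end{center}
In a full cell, each node is adjacent to $g'$ or $g''$, which are $1$. So an updated full cell becomes empty. In an updated empty cell, $g'$ and $g''$ see only zeros and become $1$. The gate $g$ sees $0$ at $g'$ and at its out-neighbors, whose cells are empty. So it becomes the NOR of its in-neighbors.
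\end{proof}

Hence, starting in phase $0$, the word held by a layer $L_j$ with $j\equiv0\pmod4$ travels as it would in the directed NOR circuit, and reaches $L_{j+t}$ at time $t$. We call it the \emph{wave} from $L_j$. Different waves do not interact.

\subsection{Simulation of bounded degree networks}

We may assume $|Q|\ge2$, by adding a letter and extending the tables arbitrarily if necessary.

\begin{lemma}\label{lem:tables}
Let $m\in\{4,12\}$. Every $F\in\B$ with $n$ nodes is simulated in time $m$ by a ring with $m$ layers and $3\bigl((m-1)|Q|+|Q|^\Delta+1\bigr)n$ nodes, whose degree is bounded in terms of $|Q|$ and $\Delta$. The ring and the embedding $\phi$ are computable in logarithmic space.

If $m=12$, there are moreover constants $s_0,\dots,s_{11}\in\{0,\dots,11\}$ such that, in the orbit of every $\phi(x)$, all cells of $L_i$ are in state $(1,1,1)$ at time $s_i$.
\end{lemma}

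\begin{proof}
Write $F(x)_v=f_v(x_{u(v,1)},\dots,x_{u(v,\Delta)})$, using $v$ itself for dummy arguments. Let
\[
L_1=\{1\}\times V\times(Q^\Delta\cup\{\bot\}),\qquad L_i=\{i\}\times V\times Q\quad(i\ne1).
\]
For all $v\in V$, $q\in Q$ and $r\in Q^\Delta$, put the arcs
\begin{align*}
&(0,u(v,k),r_k)\to(1,v,r)\to(2,v,f_v(r)) &&(1\le k\le\Delta),\\
&(0,v,q)\to(1,v,\bot)\to(2,v,q),\\
&(i,v,q)\to(i+1,v,q) &&(2\le i\le m-1).
\end{align*}
The gates marked $\bot$ only serve to give every gate an in-neighbor.

For $x\in Q^V$, let $e(x)\in\{0,1\}^{V\times Q}$ have a $0$ at $(v,q)$ exactly when $x_v=q$. Let $\phi(x)$ be the configuration in phase $0$ in which
\[
(L_{m-1},L_0)\text{ hold }\bigl(\overline{e(x)},e(x)\bigr)
\]
and, when $m=12$,
\[
(L_3,L_4)\text{ hold }(\one,\zero),\qquad (L_7,L_8)\text{ hold }(\zero,\one).
\]
This is a block embedding, with $D_v$ the union of the cells whose middle coordinate is $v$. We follow its waves using Lemma~\ref{lem:ring}.

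Consider the wave from $L_0$. At time $1$, the gate $(1,v,r)$ holds $1$ exactly when $r$ is the tuple $(x_{u(v,1)},\dots,x_{u(v,\Delta)})$, and $(1,v,\bot)$ holds $0$ because $|Q|\ge2$. So at time $2$ the gate $(2,v,q)$ holds $0$ exactly when $q=F(x)_v$. In other words, $L_2$ holds $e(F(x))$. Each later step negates the word. As $m$ is even, at time $m$ the layers $(L_{m-1},L_0)$ hold $\bigl(\overline{e(F(x))},e(F(x))\bigr)$.

For $m=12$ there are two more waves. Since every gate has an in-neighbor, each step turns a constant word into the opposite constant word. So at time $12$ the layers $(L_3,L_4)$ and $(L_7,L_8)$ again hold $(\one,\zero)$ and $(\zero,\one)$. For both values of $m$, all remaining cells are empty at time $m$, and the configuration is $\phi(F(x))$.

The wave from $L_4$ equals $\one$ on every odd layer, and the wave from $L_8$ equals $\one$ on every even layer. We can therefore take $s_i=(i-4)\bmod12$ for odd $i$, and $s_i=(i-8)\bmod12$ for even $i$.

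The size and the degree bound can be read from the construction. Each node is named by an element of $V$ and a bounded amount of further data. Adjacency, clocks and patterns are then determined by a bounded number of lookups in the input, which take logarithmic space.
\end{proof}

\section{Effect of asynchronism: the four families}\label{sec:cases}

\subsection{All positive conjunctive networks}

\begin{theorem}\label{thm:pos-bpa}
In a periodic orbit of an all positive network under local clocks, every node is constant or alternates. Hence the period divides $2\lcm_v\tau_v$, which divides $2\lcm(1,\dots,c)$.
\end{theorem}

\begin{proof}
If $v$ has a neighbor $u$ with $\tau_u\le\tau_v$, apply Lemma~\ref{lem:echo}. Otherwise, the same lemma with $u$ and $v$ exchanged shows that all neighbors of $v$ are constant. Then all updates of $v$ give the same value, and $v$ is constant by periodicity.
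\end{proof}

\begin{theorem}\label{thm:pos-spa}
For any digraph on $V$, the network $F(x)_v=\bigwedge_{u\to v}x_u$ is simulated in time $3$ by an all positive network with $3|V|$ nodes under a scheme of period $3$. In particular, for infinitely many $n$, some such network with $n$ nodes has an orbit of period $\exp(\Omega(\sqrt{n\log n}))$.
\end{theorem}

\begin{proof}
Take three copies $V_0,V_1,V_2$ of $V$. Put an edge $u_0v_1$ for each arc $u\to v$, and edges $v_1v_2$ and $v_2v_0$ for each $v$. At step $t$, update $V_t$ and $V_{t+1}$, with indices modulo $3$. No edge lies inside a copy, so the first three steps are
\[
(x,\one,\one)\mapsto(\one,F(x),\one)\mapsto(\one,\one,F(x))\mapsto(F(x),\one,\one).
\]

Now take disjoint directed cycles of all prime lengths up to $k$, and let $x$ have a single $0$ on each. The period of $x$ is the product of these primes. By the prime number theorem \cite{HW08}, their number is $(1+o(1))k/\log k$ and their product is $e^{(1+o(1))k}$. Thus $n=O(k^2/\log k)$, and Remark~\ref{rem:periods} concludes.
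\end{proof}

\begin{proposition}\label{prop:xor}
No extension of an all positive network simulates the Boolean network $X(x_1,x_2)=(x_1\oplus x_2,\,x_1\oplus x_2)$. Hence the family is not universal under any of the four modes.
\end{proposition}

\begin{proof}
Suppose there is a simulation in time $T$, where the pattern $\pi_{i,a}$ on $D_i$ encodes $x_i=a$. From state $0$, node $i$ of $X$ can move to either state. So both $\pi_{i,0}$ and $\pi_{i,1}$ carry the clocks that those of $\pi_{i,0}$ reach after $T$ steps. All four encoded configurations therefore follow the same scheme.

By induction on time, the Boolean state of any node at time $T$ is then the conjunction of the initial states of a fixed set of nodes. Each initial state is, as a function of $x$, a constant or a literal. By injectivity, some node of $D_1$ has different Boolean states in $\pi_{1,0}$ and $\pi_{1,1}$. Its state at time $T$ is $x_1\oplus x_2$ or its negation, and neither is a conjunction of constants and literals.
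\end{proof}

\subsection{Locally positive conjunctive networks}

\begin{theorem}\label{thm:lp-bpa}
Every periodic orbit of a locally positive network under a block sequential scheme with $b$ blocks has period $1$ or $2b$, clocks not being counted.
\end{theorem}

\begin{proof}
All local periods equal $b$, so Lemma~\ref{lem:echo} applies to every node. An alternating node has period exactly $2b$.
\end{proof}

\begin{theorem}\label{thm:lp-su}
Locally positive networks under local clocks with local periods $2$ and $12$ are strongly universal.
\end{theorem}

\begin{proof}
Take the ring of Lemma~\ref{lem:tables} with $m=12$. To each node $z$ in a cell of $L_i$, attach a new leaf by a positive edge. Give the leaf the initial state $1$, the local period $12$ and the shift $s_i$, and place it in the same set $D_v$ as $z$. The resulting network is locally positive and has twice as many nodes.

As long as all leaves are $1$, they have no effect on the ring. During steps $0,\dots,11$, the leaf of $z$ is updated only at step $s_i$, and it then copies the state of $z$, which is $1$. By induction on time, all leaves stay at $1$. So at time $12$ the network is in the encoding of $F(x)$.
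\end{proof}

\subsection{Signed conjunctive networks}

\begin{theorem}\label{thm:signed}
Signed conjunctive networks have periods at most $2$ in parallel. With two blocks they are strongly universal, even when all edges are negative.
\end{theorem}

\begin{proof}
Consider a periodic orbit in parallel. A node on a positive edge has period at most $2$ by Lemma~\ref{lem:echo}. If all edges at $v$ are negative, then $y^t_v=1$ forces all neighbors of $v$ to $0$ at time $t+1$, and hence $y^{t+2}_v=1$. Thus $y^t_v\le y^{t+2}_v$ for all $t$, with equality by periodicity.

The second claim is Lemma~\ref{lem:tables} with $m=4$.
\end{proof}

\subsection{Min-max networks}

\begin{theorem}\label{thm:minmax}
Min-max networks have periods at most $2$ in parallel. With two blocks they are strongly universal.
\end{theorem}

\begin{proof}
Consider a periodic orbit in parallel and a $\min$ node $v$; the other case is dual. If $v$ has a $\min$ neighbor $u$, then $y^{t+2}_v\le y^{t+1}_u\le y^t_v$ for all $t$. Otherwise every neighbor $u$ satisfies $y^{t+1}_u\ge y^t_v$, so $y^{t+2}_v\ge y^t_v$ for all $t$. In both cases periodicity gives equality.

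For universality we use only two letters $0<1$. A ring is bipartite: for $g\in L_i$, color $g$ and $g''$ by the parity of $i$, and $g'$ by the opposite parity. Change variables by setting $z_v=y_v$ on even nodes and $z_v=\overline{y_v}$ on odd nodes. The rule $y_v\leftarrow\bigwedge_u\overline{y_u}$, where $u$ ranges over the neighbors of $v$, becomes $z_v\leftarrow\min_u z_u$ on even nodes and $z_v\leftarrow\max_u z_u$ on odd nodes. A nodewise change of variables preserves update schemes and block embeddings, so Lemma~\ref{lem:tables} with $m=4$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first row follows from Theorems~\ref{thm:pos-bpa} and~\ref{thm:pos-spa}, the second from Theorems~\ref{thm:lp-bpa} and~\ref{thm:lp-su}, and the last two from Theorems~\ref{thm:signed} and~\ref{thm:minmax}. In each row, BPA extends to the left by inclusion of the modes, and SU extends to the right by Remark~\ref{rem:modes}. Non-universality follows from Remark~\ref{rem:periods} and Proposition~\ref{prop:xor}.
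\end{proof}

\begin{remark}
All the constructions can be made connected. In Lemma~\ref{lem:tables}, list the gates of $L_0$ as $g_1,g_2,\dots$ and add negative edges $g_j'g_{j+1}''$. Both ends of such an edge are $0$ when $L_0$ is empty, so the proof of Lemma~\ref{lem:ring} is unchanged, and the graph stays bipartite. In Theorem~\ref{thm:pos-spa}, list the nodes of $V_0$ and join each to the next through a new node in state $1$, updated at the steps $t\equiv1\pmod3$. The new nodes read $V_0$ only when it is in state $\one$, so they stay at $1$.
\end{remark}

\section{Perspectives}\label{sec:perspectives}

\paragraph{Clock length}
Two blocks are optimal in Theorems~\ref{thm:signed} and~\ref{thm:minmax}, since one block is the parallel mode. We do not claim that $12$ is optimal in Theorem~\ref{thm:lp-su}. It comes from three waves of four layers each, and the least clock length that gives universality remains to be determined.

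\paragraph{Update schemes}
R\'ios-Wilson and Theyssier \cite{RT21} raise the question of a symmetric family that is universal under periodic schemes but not under local clocks. An extension of Lemma~\ref{lem:echo} to other local rules could supply the negative half of such a separation.

\end{document}
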